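\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Rthm}{Theorem}
\renewcommand{\theRthm}{\Alph{Rthm}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Aa}{\operatorname{A}}
\newcommand{\Ra}{\operatorname{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Toric arrangements and chamber functions]{The integer cohomology of toric arrangements\\ via chamber functions}
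\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the integer cohomology ring of the complement of any toric arrangement $\A$ by means of functions on the chambers of real hyperplane arrangements. The proof projects the complement to the compact torus and needs little beyond excision and the five lemma. The main theorem of Callegaro and Delucchi, which identifies this ring with an algebra $\Aa(\A)$, is false as stated, as their erratum acknowledges; we prove its corrected form. From our description we derive:
\begin{itemize}
\item[-] a presentation of Orlik--Solomon type over $\Z$, and the identification of $\Aa(\A)$ with an associated graded ring of the cohomology,
\item[-] an arrangement of three curves whose cohomology ring is not isomorphic to $\Aa(\A)$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short computation of the integer cohomology ring of the space $M(\A)$ obtained by removing from a complex torus a finite family $\A$ of level sets of characters.

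The model for such computations is the theorem of Orlik and Solomon \cite{OS} on complex hyperplanes. In the toric setting the Betti numbers go back to Looijenga \cite{Loo} and to De Concini and Procesi \cite{DP}, who also presented the complex cohomology ring of unimodular arrangements. Callegaro and Delucchi then built an algebra $\Aa(\A)$ from the layers of $\A$ and the local hyperplane arrangements along them. Their main theorem \cite[Theorem A]{CD} asserts an isomorphism of algebras
\begin{equation}\tag{$*$}\label{eq:star}
H^*(M(\A);\Z)\simeq\Aa(\A).
\end{equation}

\emph{Statement \eqref{eq:star} is false in general, so it is not what we prove.} Its authors withdrew it in an erratum \cite{Err}, according to which $\Aa(\A)$ is only an associated graded ring of the cohomology. In Section \ref{sec:examples} we verify on an example that no isomorphism exists. Two true statements take the place of \eqref{eq:star}: the identification of $\Aa(\A)$ with that graded ring, and a description of the cohomology ring itself. We prove both, over $\Z$ and for every toric arrangement.

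Earlier work has followed these two directions. The graded ring has been computed from the Leray spectral sequence, with field coefficients by Bibby \cite{Bib} and Dupont \cite{Dup}, and over $\Z$ by Pagaria \cite{Pag} and Moci and Pagaria \cite{MP}. Bibby and Ramsey \cite{BR} recently treated it in the setting of abelian arrangements.

The ring itself was presented by Callegaro, D'Adderio, Delucchi, Migliorini and Pagaria \cite{CDDMP}. They start from identities between logarithmic forms in the unimodular case and reach the general case through ``separating'' covers. A description by Salvetti complexes, for complexified arrangements, is in \cite{CD2}. The work closest to ours is by Bazzocchi, Pagaria and Pismataro \cite{BPP}, and applies to arrangements in all non-compact abelian groups. They obtain the unimodular relations by pushing forward the relations of Varchenko and Gel'fand \cite{VG} among Heaviside functions. They then extend the additive results of Liu, Tran and Yoshinaga \cite{LTY} and pass to separating covers.

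Our argument works in polar coordinates. The fibres of the projection of $M(\A)$ to the compact torus are complements of \emph{real} hyperplane arrangements, so their cohomology is a ring of functions on chambers. A class of the compact torus supported on a subtorus, multiplied by such a function, gives a class on $M(\A)$. These classes multiply factor by factor, and whether a family of them is a basis can be tested one stratum at a time. We need no covers, spectral sequences, cell complexes or prior knowledge of the Betti numbers. Non-unimodular and non-complexified arrangements require no separate treatment.

The idea that the toric relations come from Heaviside functions belongs to \cite{BPP}, and Lemma \ref{lem:VG}, which we reprove, is the basis theorem of \cite{VG}. The projection to the compact torus is used in \cite{CD} on the Salvetti complex. For hyperplanes, related links between chambers and complex cohomology appear in \cite{Pro,IY}. Our contribution is the description in Theorem \ref{thm:A} and its direct proof.

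\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview and statement of results}

\subsection{Main definitions}

Cohomology is singular, with integer coefficients. Write $T=(\C^*)^d$ and $T_c=(S^1)^d$, let $\Lambda$ be the character lattice of $T$, written additively, and put
\[
E:=\textstyle\bigwedge\Lambda=H^*(T)=H^*(T_c).
\]
We fix a toric arrangement $\A=\{Y_1,\dots,Y_n\}$, where $Y_i=\chi_i^{-1}(a_i)$ with $\chi_i\in\Lambda\setminus\{0\}$ and $a_i\in\C^*$. Its complement is $M=M(\A)$. The \emph{layers} are the connected components of the intersections $Y_N:=\bigcap_{i\in N}Y_i$, including $T=Y_\emptyset$. They form a poset $\Cc$ under reverse inclusion, and $\rk L$ is the complex codimension of $L$. Splitting each $Y_i$ into its components and discarding repetitions changes neither $M$ nor $\Cc$, so we assume that the $Y_i$ are connected and distinct. A set of indices is \emph{independent} if its characters are linearly independent.

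For a layer $L$ let $I_L:=\{i\mid L\subseteq Y_i\}$, and let $\A[L]$ be the central arrangement in $\C^d$ of the tangent hyperplanes to the $Y_i$, $i\in I_L$. The characters constant on $L$ form a direct summand $\Lambda_L$ of $\Lambda$ of rank $\rk L$. Choose a generator $\delta_L$ of $\bigwedge^{\rk L}\Lambda_L$ and set
\[
E_L:=E\,\delta_L\subseteq E .
\]
If $L'\le L$, then $E_L\subseteq E_{L'}$. Extending a basis of $\Lambda_L$ to one of $\Lambda$ shows that
\begin{equation}\label{eq:HL}
H^*(L)=E/(\Lambda_L)\longrightarrow E_L,\qquad \alpha|_L\longmapsto\alpha\,\delta_L,
\end{equation}
is bijective.

The coordinates $\theta=z/|z|$ and $v=\log|z|$ identify $T$ with $T_c\times\R^d$. Then
\[
Y_i=K_i\times H_i,\qquad L=L_c\times L_\R ,
\]
where $K_i$ and $L_c$ are cosets of subtori of $T_c$, the set $L_\R$ is an affine subspace, and $H_i$ is the zero set of the affine function $\ell_i(v):=\log|\chi_i(z)/a_i|$. The linear part of $\ell_i$ is $\chi_i$.

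\subsection{Background on hyperplane arrangements}\label{ss:back}

Let $(\ell_i)_{i\in I}$ be a finite, totally ordered family of non-constant affine functions on a real affine space. Their zero sets $H_i$ may repeat. We write $V(I)$ for the ring of locally constant integer functions on the complement of $\bigcup_{i\in I}H_i$, that is, of functions on the set of chambers. For $I'\subseteq I$ we regard $V(I')$ as a subring of $V(I)$. The \emph{Heaviside function} $x_i$ is $1$ where $\ell_i>0$ and $0$ where $\ell_i<0$. Put $x_N:=\prod_{i\in N}x_i$ and $H_N:=\bigcap_{i\in N}H_i$.

\begin{df}
A subset $N\subseteq I$ is \emph{nbc in $I$} if the linear parts of the $\ell_j$, $j\in N$, are independent and
\[
H_{\{j\in N\,\mid\, j>i\}}\not\subseteq H_i\qquad\text{for every } i\in I.
\]
\end{df}

For a central arrangement this says that $N$ contains no broken circuit.

The next classical result is needed only for Theorem \ref{thm:B}, since $\Aa(\A)$ is defined in terms of complex hyperplane complements. Monomials are written in increasing order, and $\partial e_X:=\sum_j(-1)^je_{X\setminus i_j}$ for $X=\{i_0<\dots<i_q\}$.

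\begin{thm}[{\cite{OS}, \cite[Chapters 3 and 5]{OT}}]\label{thm:OS}
The cohomology ring of the complement of a central complex hyperplane arrangement is the exterior algebra on the logarithmic classes $e_i$ of the hyperplanes, modulo the ideal generated by the $\partial e_X$ with $X$ dependent. The monomials $e_N$ with $N$ nbc form a $\Z$-basis.
\end{thm}

By the Leibniz rule, the degree $q$ part of this ideal is spanned by the $e_X$ with $|X|=q$ and the $\partial e_X$ with $|X|=q+1$, where $X$ is dependent in both cases.

\subsection{Results}

\subsubsection{The algebra $\Ra(\A)$}
Put $V_L:=V(I_L)$, so that $V_{L'}\subseteq V_L$ for $L'\le L$.

\begin{df}
Let $\Ra(\A)$ be the quotient of $\bigoplus_{L\in\Cc}E_L\otimes V_L$ by the relations
\begin{equation}\label{eq:glue}
[L,u,f]=[L',u,f]\qquad(L'\le L,\ u\in E_L,\ f\in V_{L'}),
\end{equation}
where $[L,u,f]$ denotes the class of $u\otimes f\in E_L\otimes V_L$. It is graded by the degree of $u$. Define
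\begin{equation}\label{eq:prod}
[L,u,f]\cdot[L',u',f']:=\sum_{L''}\Big[L'',\frac{uu'}{m},ff'\Big],
\end{equation}
where $L''$ runs over the $m$ components of $L\cap L'$. An empty sum is $0$.
\end{df}

A \emph{pair} $(L,N)$ consists of an independent set $N$ and a component $L$ of $Y_N$. It is an \emph{nbc pair} if $N$ is nbc in $I_L$.

\begin{Rthm}\label{thm:A}
For every toric arrangement, \eqref{eq:prod} is a well-defined product on $\Ra(\A)$, and there is an isomorphism of graded $E$-algebras
\[
H^*(M(\A);\Z)\simeq\Ra(\A).
\]
Moreover, the maps $u\mapsto[L,u,x_N]$ identify $\Ra(\A)$, as an $E$-module, with the direct sum of the $E_L$ over all nbc pairs $(L,N)$.
\end{Rthm}

\subsubsection{The algebra $\Aa(\A)$}
Following \cite{CD}, set
\[
\Aa(\A):=\bigoplus_{L\in\Cc}H^*(L)\otimes H^{\rk L}(M(\A[L])).
\]
The product of classes in the summands $L$ and $L'$ has a component in each summand $L''$ with $L''\subseteq L\cap L'$ and $\rk L''=\rk L+\rk L'$. This component is the cup product of their restrictions to $L''\times M(\A[L''])$. All other components are zero.

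To compare it with $H^*(M)$ we use the multiplicative filtration
\[
F_q:=E\cdot H^{\le q}(M).
\]
This is known to be the Leray filtration of $M\subseteq T$ (see \cite{DP,CDDMP}), a fact we do not use.

For a pair $(L,N)$, let $\delta_N$ be the one of $\pm\delta_L$ that is a positive multiple of $\chi_N:=\bigwedge_{i\in N}\chi_i$, and put
\[
\omega_{L,N}:=[L,\delta_N,x_N]\in H^{|N|}(M).
\]
Now let $L$ be a layer of rank $q$, and let $X\subseteq I_L$ consist of $q+1$ indices whose characters have rank $q$. These characters satisfy a linear dependence, unique up to a scalar. Let $X^+$ and $X^-$ be the sets of indices with positive and with negative coefficient. For $\emptyset\ne B\subseteq X^\pm$ the set $X\setminus B$ is independent. Let $L_B$ be the component of $Y_{X\setminus B}$ containing $L$, and choose $\psi_B\in E$ of degree $|B|-1$ with $\psi_B\,\delta_{X\setminus B}=\delta_L$.

\begin{Rthm}\label{thm:B}
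Let $\A$ be any toric arrangement.
\begin{enumerate}
\item[(i)] The $E$-module $H^*(M)$ is presented by the generators $\omega_{L,N}$, one for each pair, and the relations
\begin{gather}
\chi\,\omega_{L,N}=0\qquad(\chi\in\Lambda_L),\label{eq:r1}\\
\sum_{\emptyset\ne B\subseteq X^-}(-1)^{|B|}\psi_B\,\omega_{L_B,X\setminus B}
=\sum_{\emptyset\ne B\subseteq X^+}(-1)^{|B|}\psi_B\,\omega_{L_B,X\setminus B}\label{eq:r2}
\end{gather}
for all $L$ and $X$ as above. The product $\omega_{L,N}\,\omega_{L',N'}$ vanishes unless $N$ and $N'$ are disjoint with independent union. In that case
\begin{equation}\label{eq:r3}
\omega_{L,N}\,\omega_{L',N'}=\epsilon\sum_{L''}\omega_{L'',N\cup N'},
\end{equation}
where $L''$ runs over the components of $L\cap L'$ and $\chi_N\chi_{N'}=\epsilon\,\chi_{N\cup N'}$.
\item[(ii)] There is an isomorphism of algebras $\gr_F H^*(M(\A);\Z)\simeq\Aa(\A)$.
\end{enumerate}
\end{Rthm}

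Part (i) is a presentation of the kind found in \cite{CDDMP,BPP}. Part (ii) is the corrected form of \eqref{eq:star}, and the symbol $\gr_F$ cannot be dropped from it.

\begin{Rthm}\label{thm:C}
Let $\A$ consist of the curves $z_1=1$, $z_2=1$ and $z_1z_2=1$ in $(\C^*)^2$. Then $H^*(M(\A);\Z)$ and $\Aa(\A)$ are not isomorphic, even as ungraded rings and after tensoring with $\Q$.
\end{Rthm}

\subsection{Structure of the paper}
The proof of Theorem \ref{thm:A} has three steps.
\begin{itemize}
\item[(a)] In Section \ref{sec:prep} we identify $E_L$ with the cohomology of $T_c$ supported on $L_c$, and we give a basis of $V(I)$.
\item[(b)] In \S\ref{ss:classes} we define a map $\Ra(\A)\to H^*(M)$ that takes \eqref{eq:prod} to the cup product.
\item[(c)] In \S\ref{ss:basis} we show, by cutting $T_c$ into strata, that the nbc pairs decompose $H^*(M)$ as a direct sum.
\end{itemize}
Section \ref{sec:main} deduces Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:examples} gives a class of arrangements for which \eqref{eq:star} holds, and proves Theorem \ref{thm:C}.

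\section{Preparations}\label{sec:prep}

\subsection{Cohomology with supports}\label{ss:supp}
For a locally closed subset $S$ of a manifold $W$, put $H^*_S(W):=H^*(U,U\setminus S)$, where $U$ is an open set containing $S$ as a closed subset. By excision the choice of $U$ does not matter. If $S'$ is closed in $S$, the triple $(U,U\setminus S',U\setminus S)$ gives an exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^k_{S'}(W)\to H^k_S(W)\to H^k_{S\setminus S'}(W)\to H^{k+1}_{S'}(W)\to\cdots .
\end{equation}
We call the map $H^*_{S'}(W)\to H^*_S(W)$ \emph{enlarging the support}. The sequence of a triple is natural and $H^0(U)$-linear, so \eqref{eq:les} is compatible with the following operations.
\begin{itemize}
\item[(S1)] Pull-back along a continuous map.
\item[(S2)] Multiplication by a locally constant integer function $f$ defined near $S$. To define it, take $U$ inside the domain of $f$.
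\item[(S3)] Enlarging the support: if $Z$ is closed in $S$, the sequence of $Z\cap S'\subseteq Z$ maps to that of $S'\subseteq S$.
\end{itemize}
For closed sets $S_1,S_2$ the relative cup product $H^*_{S_1}(W)\otimes H^*_{S_2}(W)\to H^*_{S_1\cap S_2}(W)$ lifts the usual one and commutes with (S1) and (S2). Cohomology supported on a finite disjoint union of closed sets is the direct sum of the cohomologies supported on each.

For a coset $K$ of a subtorus of $T_c$, define $\Lambda_K$, $\delta_K$ and $E_K$ as for layers. Thus $E_{L_c}=E_L$.

\begin{lem}\label{lem:torus}
Let $K,K'$ be cosets of subtori of $T_c$.
\begin{enumerate}
\item[(a)] The map $H^*_K(T_c)\to H^*(T_c)=E$ is injective, with image $E_K$. We use it to identify $H^*_K(T_c)$ with $E_K$.
\item[(b)] Suppose that $K\cap K'$ has $m\ge1$ components. For $u\in E_K$ and $u'\in E_{K'}$, the summand of $u\smile u'\in H^*_{K\cap K'}(T_c)$ supported on each component is $uu'/m$.
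\end{enumerate}
\end{lem}

\begin{proof}
(a) After a translation and a change of coordinates, $(T_c,T_c\setminus K)$ is the product of pairs $(S^1,S^1\setminus\{1\})^r\times(S^1)^{d-r}$. The cohomology of $(S^1,S^1\setminus\{1\})$ lies in degree one and maps isomorphically to $H^1(S^1)$. Now apply the K\"unneth formula.

(b) Consider the translations that preserve both $K$ and $K'$. They act trivially on $E$, since they are homotopic to the identity. By (a) they fix the supported classes $u$ and $u'$, and hence $u\smile u'$. They also permute the components of $K\cap K'$ transitively. So the $m$ summands have the same image in $E$, and these images add up to $uu'$.
\end{proof}

\subsection{Arrangements of real hyperplanes}

\begin{lem}[Varchenko--Gel'fand]\label{lem:VG}
In the setting of \S\ref{ss:back}, the functions $x_N$ with $N$ nbc in $I$ form a $\Z$-basis of $V(I)$.
\end{lem}

\begin{proof}
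We use induction on $|I|$, the case $I=\emptyset$ being clear. Let $k=\max I$ and $I'=I\setminus k$. The nbc sets of $I$ that avoid $k$ are the nbc sets of $I'$. If $H_k=H_i$ for some $i\in I'$, there are no others and $V(I)=V(I')$.

Otherwise let $I''\subseteq I'$ index those $\ell_i$ that are non-constant on $H_k$, viewed as functions on $H_k$. The remaining $H_i$, $i\in I'$, miss $H_k$. Hence $N\cup k$ is nbc in $I$ exactly when $N$ is nbc in $I''$. Let $J:V(I)\to V(I'')$ send a function to its jump across $H_k$, from the negative to the positive side. A chamber of $I'$ either is a chamber of $I$ or is cut into two along a chamber of $I''$. Therefore $\ker J=V(I')$. Finally $J(x_{N\cup k})=x_N|_{H_k}$. By induction, our functions consist of a basis of $\ker J$ together with lifts of a basis of $V(I'')$.
\end{proof}

\section{Combinatorial topology of toric arrangements}

Let $\pi:M\to T_c$ be the projection $(\theta,v)\mapsto\theta$. Its fibre over $\theta$ is
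\[
\R^d\setminus\bigcup_{i\in I_\theta}H_i,\qquad\text{where } I_\theta:=\{i\mid\theta\in K_i\}.
\]

\subsection{Classes supported over a layer}\label{ss:classes}
If $\theta\in L_c$, then $I_L\subseteq I_\theta$. So every $f\in V_L$, viewed as a function of $(\theta,v)$, is defined and locally constant on a neighbourhood of $\pi^{-1}(L_c)$ in $M$.

\begin{df}
For $u\in E_L=H^*_{L_c}(T_c)$ and $f\in V_L$, let $\Phi(L,u,f)\in H^*(M)$ be the image of $f\cdot\pi^*u\in H^*_{\pi^{-1}(L_c)}(M)$.
\end{df}

\begin{lem}\label{lem:mult}
The classes $\Phi(L,u,f)$ satisfy \eqref{eq:glue}, and their cup products are given by \eqref{eq:prod}.
\end{lem}

\begin{proof}
Relation \eqref{eq:glue} holds because (S1) and (S2) commute with enlarging the support from $L_c$ to $L'_c$.

The product $\Phi(L,u,f)\,\Phi(L',u',f')$ is the image of
\[
ff'\cdot\pi^*(u\smile u')\in H^*_{\pi^{-1}(L_c\cap L'_c)}(M).
\]
If $L\cap L'\neq\emptyset$, its components $L''$ are layers, and the $L''_c$ are the components of $L_c\cap L'_c$. Lemma \ref{lem:torus}(b) then shows that $uu'/m\in E_{L''}$ and gives \eqref{eq:prod}.

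If $L\cap L'=\emptyset$, we must show that the product vanishes. This is clear when $L_c\cap L'_c=\emptyset$. Otherwise $L_\R\cap L'_\R=\emptyset$, which forces $\Lambda_L\cap\Lambda_{L'}\ne0$. Then $uu'=0$ in $E$, and $u\smile u'=0$ by Lemma \ref{lem:torus}(b).
\end{proof}

\subsection{Decomposition by nbc pairs}\label{ss:basis}

\begin{lem}\label{lem:pairs}
For $\theta\in T_c$, the map $(L,N)\mapsto N$ is a bijection from the nbc pairs with $\theta\in L_c$ to the nbc sets of $I_\theta$.
\end{lem}

\begin{proof}
If $(L,N)$ is a pair with $\theta\in L_c$, then $N\subseteq I_L\subseteq I_\theta$. Conversely, for an independent $N\subseteq I_\theta$ exactly one component $L$ of $Y_N$ has $\theta\in L_c$, and $L_\R=H_N$.

Suppose that $i\in I_\theta$ and $H_N\subseteq H_i$. Then $\chi_i$ lies in the rational span of the $\chi_j$, $j\in N$, so it is constant on $L_c$. Since $\theta\in K_i$, we get $L_c\subseteq K_i$, and so $i\in I_L$. Thus only indices in $I_L$ can violate the nbc condition, and $N$ is nbc in $I_\theta$ if and only if it is nbc in $I_L$.
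\end{proof}

\begin{prop}\label{prop:basis}
The maps $u\mapsto\Phi(L,u,x_N)$ add up to an isomorphism
\[
\bigoplus_{(L,N)\ \mathrm{nbc}}E_L\longrightarrow H^*(M).
\]
\end{prop}

\begin{proof}
For a locally closed $S\subseteq T_c$ and an nbc pair $(L,N)$, consider the composition
\[
H^*_{S\cap L_c}(T_c)\xrightarrow{\ \pi^*\ }H^*_{\pi^{-1}(S\cap L_c)}(M)
\xrightarrow{\ x_N\ }H^*_{\pi^{-1}(S\cap L_c)}(M)\longrightarrow H^*_{\pi^{-1}(S)}(M).
\]
Summing over the nbc pairs gives
\[
\varphi_S:\bigoplus_{(L,N)\ \mathrm{nbc}}H^*_{S\cap L_c}(T_c)\longrightarrow H^*_{\pi^{-1}(S)}(M).
\]
We prove that every $\varphi_S$ is an isomorphism; the proposition is the case $S=T_c$. Say that a layer $L$ \emph{cuts} $S$ if $\emptyset\ne S\cap L_c\ne S$. We use induction on the number of layers that cut $S$.

Suppose that no layer cuts $S$, and that $S\neq\emptyset$. Since each $Y_i$ is a layer, $I_\theta$ is the same set $I$ for all $\theta\in S$. Choose an open set $U$ that contains $S$ as a closed subset and misses every $K_i$ with $i\notin I$. Put $D=\R^d\setminus\bigcup_{i\in I}H_i$. Then $U\times D$ is an open subset of $M$ containing $\pi^{-1}(S)=S\times D$ as a closed subset. As $D$ has finitely many components, all convex,
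\[
H^*_{\pi^{-1}(S)}(M)=H^*\big(U\times D,(U\setminus S)\times D\big)=H^*_S(T_c)\otimes V(I).
\]
In the source of $\varphi_S$, the summand $(L,N)$ is zero unless $S\subseteq L_c$. If $S\subseteq L_c$, it equals $H^*_S(T_c)$ and is mapped by $u\mapsto u\otimes x_N$. By Lemmas \ref{lem:pairs} and \ref{lem:VG}, the functions $x_N$ that occur form a basis of $V(I)$. So $\varphi_S$ is an isomorphism.

Suppose now that a layer $L$ cuts $S$, and put $S'=S\cap L_c$. Fewer layers cut $S'$, and fewer cut $S\setminus S'$, so $\varphi_{S'}$ and $\varphi_{S\setminus S'}$ are isomorphisms. The three arrows in the composition above are of types (S1), (S2) and (S3). Hence $\varphi_{S'}$, $\varphi_S$ and $\varphi_{S\setminus S'}$ form a map of long exact sequences \eqref{eq:les}, and the five lemma applies.
\end{proof}

\section{The cohomology algebra}\label{sec:main}

\subsection{Proof of the main theorem}

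\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:mult} we have maps
\[
\bigoplus_{(L,N)\ \mathrm{nbc}}E_L\xrightarrow{\ \iota\ }\Ra(\A)\xrightarrow{\ \Phi\ }H^*(M),
\]
where $\iota$ is $u\mapsto[L,u,x_N]$ on the summand $(L,N)$. Their composition is bijective by Proposition \ref{prop:basis}.

The map $\iota$ is surjective. Indeed, by Lemma \ref{lem:VG} the group $\Ra(\A)$ is spanned by the elements $[L,u,x_N]$ with $N$ nbc in $I_L$. Let $L'$ be the component of $Y_N$ containing $L$. Since $N\subseteq I_{L'}\subseteq I_L$, the pair $(L',N)$ is nbc, and $[L,u,x_N]=[L',u,x_N]$ by \eqref{eq:glue}.

So $\iota$ and $\Phi$ are both bijective. By Lemma \ref{lem:mult}, the cup product transported to $\Ra(\A)$ is given by \eqref{eq:prod}. Finally, $\Phi[T,\alpha,1]=\pi^*\alpha$ and $[T,\alpha,1]\cdot[L,u,f]=[L,\alpha u,f]$ for $\alpha\in E$, so both maps are $E$-linear.
\end{proof}

\subsection{The presentation and the graded algebra}

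\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{The relations hold.} Relation \eqref{eq:r1} follows from $\chi\,\delta_L=0$.

For the products, note that $\delta_N\delta_{N'}=0$ unless $N$ and $N'$ are disjoint with independent union. In that case $\delta_N\delta_{N'}=\epsilon\,m\,\delta_{N\cup N'}$, where $m$ is the index of $\Lambda_L\oplus\Lambda_{L'}$ in its saturation. The set $L\cap L'$ is a coset of $\Hom(\Lambda/(\Lambda_L\oplus\Lambda_{L'}),\C^*)$, so it has $m$ components. Thus \eqref{eq:prod} gives \eqref{eq:r3}.

For \eqref{eq:r2}, the dependence among the $\chi_i$, $i\in X$, also holds among the $\ell_i$, because these all vanish on $L_\R$. So there is no point at which the $\ell_i$ are positive on $X^+$ and negative on $X^-$, and none with the opposite signs. Therefore, for either sign,
\[
0=x_{X\setminus X^\pm}\prod_{i\in X^\pm}(x_i-1)=\sum_{B\subseteq X^\pm}(-1)^{|B|}x_{X\setminus B}.
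\]
Equate the two sums, cancel the terms with $B=\emptyset$, and apply $[L,\delta_L,-]$. This yields \eqref{eq:r2}, since $[L,\delta_L,x_{X\setminus B}]=\psi_B\,\omega_{L_B,X\setminus B}$ by \eqref{eq:glue}.

\emph{Comparison with $\Aa(\A)$.} Let $P$ be the $E$-module presented in (i), and let $\rho:P\to H^*(M)$ be the natural map. Filter $P$ by the submodules $P_q$ generated by the $\omega_{L,N}$ with $|N|\le q$. Then $\rho(P_q)\subseteq F_q$.

Write $X=\{i_0<\dots<i_q\}$, and define integers $c_j$ by $\chi_{X\setminus i_j}=(-1)^jc_j\delta_L$. By Cramer's rule $\sum_jc_j\chi_{i_j}=0$, so we may use the $c_j$ to define $X^\pm$. Then $\psi_{\{i_j\}}=(-1)^j\operatorname{sign}(c_j)$ for $c_j\ne0$. Modulo $P_{q-1}$ only the terms with $|B|=1$ survive in \eqref{eq:r2}, which becomes
\[
\sum_{j:\ X\setminus i_j\ \text{independent}}(-1)^j\,\omega_{L,X\setminus i_j}\equiv0 .
\]
This is the relation $\partial e_X=0$. By Theorem \ref{thm:OS}, \eqref{eq:HL} and \eqref{eq:r1}, there is therefore a well-defined surjection
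\[
\sigma:\Aa(\A)\to\gr P,\qquad \alpha|_L\otimes e_N\longmapsto\alpha\,\omega_{L,N}\qquad(\alpha\in E,\ (L,N)\text{ a pair}).
\]

By Theorem \ref{thm:OS}, $\Aa(\A)$ is the direct sum of the groups $H^*(L)\otimes e_N$ over the nbc pairs. By Theorem \ref{thm:A} and \eqref{eq:HL}, $H^*(M)$ is the direct sum of the modules $E\,\omega_{L,N}\simeq H^*(L)$ over the same pairs. Since $\omega_{L,N}$ has degree $|N|$, the submodule $F_q$ is the sum of those with $|N|\le q$. Hence $(\gr\rho)\circ\sigma$ is bijective.

As $\sigma$ is surjective, $\gr\rho$ is bijective, and so is $\rho$. This proves (i). The product rule for the $\omega_{L,N}$ is the one that defines the product of the elements $1\otimes e_N$ of $\Aa(\A)$, and both products are $E$-bilinear in the graded sense. So $(\gr\rho)\circ\sigma$ is an isomorphism of algebras, which proves (ii).
\end{proof}

\section{Examples}\label{sec:examples}

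\subsection{Normal crossings}

\begin{cor}
If $|I_L|=\rk L$ for every layer $L$, then \eqref{eq:star} holds.
\end{cor}

\begin{proof}
There are no relations \eqref{eq:r2}, and each layer belongs to exactly one pair. By Theorem \ref{thm:B}(i), $\alpha|_L\otimes e_{I_L}\mapsto\alpha\,\omega_{L,I_L}$ is an isomorphism of algebras $\Aa(\A)\to H^*(M)$.
\end{proof}

\subsection{A triple point}

The failure of \eqref{eq:star} is stated in \cite{Err}, and we claim no priority for it. The computation below lets the reader check it directly. The invariant we use counts the components of a resonance variety in the sense of Falk \cite{Falk}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Here $\chi_3=\chi_1+\chi_2$, and the layers are $T$, the three curves and one point. Put $\omega_i=\omega_{Y_i,\{i\}}$, $Q_1=H^*(M)\otimes\Q$ and $Q_0=\Aa(\A)\otimes\Q$. By Theorems \ref{thm:A} and \ref{thm:B}, each $Q_\varepsilon$ has dimensions $1,5,6$ in degrees $0,1,2$, and is generated by the basis $\chi_1,\chi_2,\omega_1,\omega_2,\omega_3$ of $Q_\varepsilon^1$. The kernel $\mathcal K_\varepsilon$ of $\bigwedge^2Q_\varepsilon^1\to Q_\varepsilon^2$ thus has dimension $4$. By \eqref{eq:r1} and \eqref{eq:r2} it has the basis
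\[
r_i=\chi_i\omega_i\quad(i=1,2,3),\qquad
r_4=\omega_1\omega_2-\omega_1\omega_3+\omega_2\omega_3+\varepsilon\,\chi_1\omega_3 .
\]

The nilpotent elements of $Q_\varepsilon$ form an ideal $\mathfrak m$ with $\mathfrak m/\mathfrak m^2=Q^1_\varepsilon$ and $\mathfrak m^2=Q^2_\varepsilon$. So the number of lines in $\mathcal K_\varepsilon$ spanned by an element $r$ with $r\wedge r=0$ in $\bigwedge^4Q^1_\varepsilon$ is an invariant of the ungraded ring. For $r=ar_1+br_2+cr_3+tr_4$ we find
\begin{align*}
\tfrac12\,r\wedge r={}&\chi_1\chi_2\big(-ab\,\omega_1\omega_2-ac\,\omega_1\omega_3+b(c+\varepsilon t)\,\omega_2\omega_3\big)\\
&+t\big((a+c+\varepsilon t)\chi_1+(b+c)\chi_2\big)\,\omega_1\omega_2\omega_3 .
\end{align*}
For $t=0$ this vanishes on exactly three lines, those of $r_1,r_2,r_3$. For $t=1$ it vanishes exactly when
\[
b=-c,\qquad a=-c-\varepsilon,\qquad c(c+\varepsilon)=0 .
\]
This system has two solutions if $\varepsilon=1$ and one if $\varepsilon=0$. The invariant is therefore $5$ for the cohomology ring and $4$ for $\Aa(\A)$.
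\end{proof}

\end{document}
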